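\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\pa{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\M}{\mathcal{M}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sing}{Sing}

\title[Free boundaries with long-range interaction]{Free boundaries with long-range interaction: smoothness and a codimension-two estimate, uniformly in the range}
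\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study minimizers of the Dirichlet energy, and optimal partitions for first Dirichlet eigenvalues, when different phases must stay at distance at least $r$. In every dimension $N$ and for any number of phases, we develop a regularity theory for the free boundary whose constants do not depend on the small parameter $r$. Flat free boundaries are $C^\infty$, with uniform bounds. On compact sets, the free boundary of every minimizer is smooth outside $Cr^{2-N}$ balls of radius $r$, and the order of this number is optimal. As $r\to0$, the free boundaries converge smoothly to the regular part of the limit interface.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of the free boundaries that appear when several densities are kept at a positive distance from one another. We work with the two model problems of Soave, Tavares, Terracini and Zilio \cite{STTZ}, keeping track of the range $r>0$ of the interaction. Throughout, $\Omega\subset\R^N$ is a bounded domain and $N,k\ge2$.

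\medskip

\noindent\textbf{Problem (A)} Fix $\bar r>0$ and set $\Omega_{\bar r}=\{\dist(\cdot,\Omega)<\bar r\}$. Let $f_1,\dots,f_k\in H^1(\Omega_{\bar r})\cap C(\overline{\Omega_{\bar r}})$ be nonnegative and nontrivial, with supports at mutual distance at least $\bar r$. For $r\le\bar r$, minimize
\[
J(\bu)=\sum_{i=1}^k\int_\Omega|\nabla u_i|^2
\]
among the $\bu\in H^1(\Omega_{\bar r},\R^k)$ with $u_i=f_i$ outside $\Omega$ and $\dist(\supp u_i,\supp u_j)\ge r$ for $i\ne j$.

\medskip

\noindent\textbf{Problem (B)} Let $\lambda(\omega)$ be the first Dirichlet eigenvalue of $\omega$. Let $F\in C^1((0,\infty)^k)$ have positive partial derivatives and tend to $+\infty$ with each of its variables. Minimize
\[
F(\lambda(\omega_1),\dots,\lambda(\omega_k))
\]
among nonempty open sets $\omega_i\subset\Omega$ with $\dist(\omega_i,\omega_j)\ge r$ for $i\neq j$. By a solution we mean a vector $\bu$ of nonnegative first eigenfunctions of an optimal partition, extended by zero. We normalize it by $\int_\Omega u_i^2=\pa_iF(\lambda_1,\dots,\lambda_k)$, where $\lambda_i=\lambda(\omega_i)$.

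\medskip

In both cases we write $S_i=\{u_i>0\}$, and the free boundary is $\Gamma=\Omega\cap\bigcup_i\pa S_i$. For both problems we prove:
\begin{itemize}
\item smoothness of flat free boundaries, with estimates of all orders independent of $r$;
\item a sharp codimension-two estimate for the singular set, at every scale down to $r$;
\item smooth convergence of the free boundaries as $r\to0$.
\end{itemize}

For $r=0$ the picture is well understood. Caffarelli and Lin \cite{CL} and Tavares and Terracini \cite{TT} showed that the interface is regular outside a set of dimension at most $N-2$; see also \cite{CTV}. Alper \cite{Al} proved that, for minimizers, this set has locally finite $(N-2)$-dimensional Minkowski content.

For $r>0$, it is shown in \cite{STTZ} that solutions exist and are locally Lipschitz, and that the $S_i$ satisfy an exterior sphere condition. A free-boundary condition is derived there under the assumption that $\Gamma$ is smooth with a strict curvature bound. The validity of this assumption is recorded as a crucial open problem in \cite{Ta}. Soave, Tavares and Zilio \cite{STZ} proved that the Lipschitz bound on $\bu$ is uniform in $r$, and proposed to build a free-boundary theory common to $r>0$ and $r=0$. For a related nonvariational model, Caffarelli, Patrizi and Quitalo \cite{CPQ} obtained $C^1$ regularity away from isolated points in the plane. Chuah and Torres \cite{CT} obtained $C^1$ regularity of the regular set in higher dimension, under a hypothesis on the angles at singular points. These last two works treat a fixed range.

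\subsection{Main results}
Where $S_i$ is a smooth domain, $\nu$ denotes its outer normal and $A$ the tangential differential of $\nu$, so that $A\ge0$ for convex sets. A point of $\pa S_i\cap\Omega$ is \emph{regular} if, near it, $S_i$ is a smooth domain and $\id+rA>0$. This is the assumption made in \cite{STTZ}. The remaining points of $\Gamma$ form the set $\Sing(\bu)$.

Our first result is local. It holds in a class $\M_r(U,\Lambda)$, defined in Section \ref{sec:touch}, which contains the solutions of (A), and those of (B) with $\lambda_i\le\Lambda$. We write $B_\rho'$ for balls of $\R^{N-1}$.

\begin{theorem}\label{thm:flat}
There exists $\eps_0=\eps_0(N,k)>0$ with the following property. Let $0<r\le\eps_0$, and let $\bu\in\M_r(B_1,\eps_0^2)$ satisfy
\begin{equation}\label{eq:flat}
|u_1-x_N^+|+|u_2-x_N^-|+\sum_{j\ge3}u_j\le\eps_0\qquad\text{in }B_1.
\end{equation}
Then, in $B_{1/2}$, we have $S_1=\{x_N>g_1(x')\}$, $S_2=\{x_N<g_2(x')\}$ and $u_j\equiv0$ for $j\ge3$. For every $m$ and $i=1,2$,
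\[
\|g_i\|_{C^m(B'_{1/2})}+\|u_i\|_{C^m(\overline{S_i}\cap B_{1/2})}\le C(N,k,m).
\]
The two graphs consist of regular points and are parallel at distance $r$. On the first one,
\begin{equation}\label{eq:fbc}
|\nabla u_1(x)|^2=|\nabla u_2(x+r\nu(x))|^2\det(\id+rA(x)).
\end{equation}
\end{theorem}

We call $z\in\Gamma$ \emph{$s$-regular} if, for some $\rho\ge s$ with $B_\rho(z)\subset\Omega$, a multiple of $\bu(z+\rho\,\cdot)$ satisfies the hypotheses of Theorem \ref{thm:flat} after a rotation and a relabeling. In $B_{\rho/2}(z)$ the free boundary then consists of two smooth graphs, with $|\nabla^mA|\le C_ms^{-1-m}$. Let $\Sigma_s$ be the set of points of $\Gamma$ which are not $s$-regular. It contains $\Sing(\bu)$. The next theorem is our main result.

\begin{theorem}\label{thm:main}
Fix the data of problem (A) or (B), and a compact set $K\subset\Omega$. There exist $r_0,C>0$ such that, for every $r\le r_0$, every solution $\bu$ with range $r$, and every $s\in[r,1]$,
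\[
\Sigma_s\cap K\ \text{ can be covered by at most }Cs^{2-N}\text{ balls of radius }s,
\]
and $\mathcal H^{N-1}(\Sigma_s\cap K)\le Cs$. In particular, every point of $\Gamma\cap K$ outside $Cr^{2-N}$ balls of radius $r$ is regular.
\end{theorem}

In the plane, the singularities in $K$ are thus confined to a bounded number of discs of radius $r$. The next statement says where they can be.

\begin{theorem}\label{thm:conv}
Let $\bu_m$ be solutions of (A) or (B), with fixed data and ranges $r_m\to0$, converging locally uniformly to $\bv\not\equiv0$. Every point of $\{\bv=0\}\cap\Omega$ outside a relatively closed set of dimension at most $N-2$ has a neighborhood in which, for large $m$, the free boundary of $\bu_m$ consists of two smooth graphs. Both graphs converge to $\{\bv=0\}$ in $C^\infty$.
\end{theorem}

Finally, singular points do occur, and the count in Theorem \ref{thm:main} cannot be improved.

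\begin{theorem}\label{thm:sharp}
For every $N\ge2$ there are data for problem (A) with $k=3$, a compact set $K\subset\Omega$ and $c>0$ such that, for all small $r$, all solutions and all $s\in[r,1]$, at least $cs^{2-N}$ balls of radius $s$ are needed to cover $\Sing(\bu)\cap K$.
\end{theorem}

The main difficulty is that \eqref{eq:fbc} changes type with the scale. Above the scale $r$ it is a singular perturbation of the first order condition $|\nabla u_1|=|\nabla u_2|$. Below it, it is a second order equation of Monge--Amp\`ere type. The $\eps$-regularity theorems of De Philippis and Figalli \cite{DF} and of Goldman and Otto \cite{GO} for such equations require densities bounded away from zero, whereas $|\nabla u_i|^2$ could a priori vanish on a dense set of corners. We use instead that each of the two free boundaries satisfies a \emph{linear} elliptic inequality, by the arithmetic--geometric mean inequality. The two inequalities have opposite directions, and the distance constraint forces the two unknowns to agree up to a quadratic error.

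\begin{remark}
Theorem \ref{thm:main} does not describe $\Gamma$ inside the exceptional balls of radius $r$. In particular, we do not prove that $\Sing(\bu)$ has Hausdorff dimension at most $N-2$ for fixed $r$. The threshold $r_0$ comes from a compactness argument.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:touch} establishes a one-sided form of \eqref{eq:fbc}. Sections \ref{sec:large} and \ref{sec:small} treat the scales above and below $r$, and Section \ref{sec:higher} completes the proof of Theorem \ref{thm:flat}. Section \ref{sec:freq} contains the proof of Theorem \ref{thm:conv} and an almost monotonicity formula. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:sing}. A linear estimate is left to Appendix \ref{app}.

\section{A one-sided free-boundary condition}\label{sec:touch}

Let $U\subset\R^N$ be open. The class $\M_r(U,\Lambda)$ consists of the vectors $\bu=(u_1,\dots,u_k)$ of nonnegative locally Lipschitz functions in $U$ which satisfy the following conditions for some $\lambda_i\in[0,\Lambda]$.
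\begin{itemize}
\item[(M1)] $-\Delta u_i=\lambda_iu_i$ in $S_i$, and $\dist(S_i,S_j)\ge r$ for $i\ne j$.
\item[(M2)] If $x\in\pa S_i\cap U$ and $\dist(x,\pa U)>r$, there are $j\ne i$ and $y\in\pa S_j$ with $|x-y|=r$. We call any such $y$ a \emph{partner} of $x$.
\item[(M3)] Let $K\subset U$ be compact with $\dist(K,\pa U)>r$, and set $Q_i(v)=\int_K(|\nabla v|^2-\lambda_iv^2)$. Let $\bv^t$ be nonnegative, locally Lipschitz, equal to $\bu$ outside $K$, with positivity sets at mutual distance at least $r$. Suppose that, as $t\to0^+$, $\bv^t\to\bu$ uniformly and
\[
Q_i(v_i^t)-Q_i(u_i)\le c_im_t+o(m_t)\quad\text{for all }i,\qquad 0<m_t\to0.
\]
Then $\sum_ic_i\ge0$.
\end{itemize}
Solutions of (A) and (B) are locally Lipschitz and satisfy (M1) and (M2), by \cite[Theorem 1.3]{STTZ}. For (A), where $\lambda_i=0$, condition (M3) is clear. For (B), the Rayleigh quotient and our normalization give $\lambda(\{v_i^t>0\})\le\lambda_i+c_im_t/\pa_iF+o(m_t)$. The cost therefore changes by at most $m_t\sum c_i+o(m_t)$, and (M3) follows.

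The class is stable under restriction, rigid motions and multiplication by positive constants, and $\bu(\rho\,\cdot)\in\M_{r/\rho}(U/\rho,\Lambda\rho^2)$. By (M1), in the sense of distributions in $U$,
\begin{equation}\label{eq:square}
-\Delta u_i\le\lambda_iu_i,\qquad \tfrac12\Delta u_i^2=|\nabla u_i|^2-\lambda_iu_i^2 .
\end{equation}
We shall often use the standard barrier estimate. Let $v\ge0$ be continuous in $B_\rho(z)$, with $\Delta v\ge-c$ in $\{v>0\}$ for a constant $c\ge0$. If $v$ vanishes in a ball $B$ of radius $\rho$ with $z\in\pa B$, then
\begin{equation}\label{eq:barrier}
v\le C\Big(\rho^{-1}\sup_{B_\rho(z)}v+c\rho\Big)\dist(\cdot,B)\qquad\text{in }B_{\rho/2}(z).
\end{equation}

The competitors in the next proof are of the type introduced by Alt and Caffarelli \cite{AC}.

\begin{lemma}\label{lem:touch}
Let $\bu\in\M_r(U,\Lambda)$ and $x_0\in\pa S_i\cap U$, with $\dist(x_0,\pa U)>2r$. Let $D\subset S_i$ be an open set, smooth near $x_0\in\pa D$, and let $\nu$ and $A$ be its outer normal and second fundamental form at $x_0$. Then $y_0=x_0+r\nu$ is the only partner of $x_0$, and $\id+rA\ge0$. If $y_0\in\pa S_j$ and, for some $\alpha,\beta\ge0$,
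\[
u_i(x)\ge\alpha\big((x-x_0)\cdot\nu\big)^-+o(|x-x_0|),\qquad u_j(y)\le\beta\big((y-y_0)\cdot\nu\big)^++o(|y-y_0|),
\]
then $\alpha^2\le\beta^2\det(\id+rA)$.
\end{lemma}

\begin{proof}
If $y$ is a partner of $x_0$, the ball $B_r(y)$ touches $D$ from outside at $x_0$. This gives the first two assertions. For the last one we may assume $\alpha>0$. Shrinking $D$ so that $A$ increases by an arbitrarily small multiple of $\id$, we may also assume that $\id+rA>0$ and $\overline D\setminus\{x_0\}\subset S_i$.

Let $s$ be the signed distance from $D$, positive outside. The map $(z,\tau)\mapsto z+\tau\nu(z)$, $z\in\pa D$, has Jacobian $\det(\id+\tau A(z))$, and $x_0$ is the unique point of $\overline D$ nearest to $y_0$. Hence $s$ is smooth near $x_0$ and near $y_0$. Moreover $\Psi(x)=x+r\nabla s(x)$ is a diffeomorphism between neighborhoods of these points, with $s\circ\Psi=s+r$ and $\det D\Psi(x_0)=\det(\id+rA)$. By (M1), $s>r$ on $\overline{S_j}\setminus\{y_0\}$.

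Apply \eqref{eq:barrier}, with $\rho\to0$, to $(\alpha s^--u_i)^+$ along $\{s=0\}$ and to $(u_j-\beta(s-r)^+)^+$ along $\{s=r\}$. We get $u_i\ge(\alpha-o(1))s^-$ near $x_0$ and $u_j\le(\beta+o(1))(s-r)^+$ near $y_0$. Fix $0<\alpha'<\alpha$ and $\beta'>\beta$, and set
\[
\phi_t=\alpha'(t-s)+C(t-s)^2,\qquad\psi_t=\beta'(s-r-t)-C(s-r-t)^2 .
\]
We choose $C$ large, and then small closed balls $K_1,K_2$ centered at $x_0,y_0$, so that for small $t\ge0$:
\begin{itemize}
\item in $K_1$, $\Delta\phi_t\ge0$, $\{\phi_t>0\}=\{s<t\}$, and $\phi_0<u_i$ except at $x_0$;
\item in $K_2$, $\Delta\psi_t\le-\Lambda u_j$, $\{\psi_t>0\}=\{s>r+t\}$, and $u_j<\psi_0$ on $\overline{S_j}\setminus\{y_0\}$.
\end{itemize}
Define $\bv^t$ by replacing $u_i$ with $\max(u_i,\phi_t)$ in $K_1$ and $u_j$ with $\min(u_j,\psi_t^+)$ in $K_2$. The modifications take place in sets shrinking to $x_0$ and $y_0$. The set $E_t=K_1\cap\{s<t\}\setminus S_i$ is added to $S_i$, and $E_t'=K_2\cap S_j\cap\{s\le r+t\}$ is removed from $S_j$.

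The distance constraint holds for small $t$. Indeed, a point $y$ of another phase within distance $r$ of $x\in E_t$ must be close to the unique partner $y_0$. Then $s(y)>r+t$, and $|x-y|\ge s(y)-s(x)>r$.

Let $m_t=|E_t|$, which is positive since $E_t\supset B_t(x_0)\cap B_r(y_0)$. If $y\in E'_t$, then $\Psi^{-1}(y)$ is at distance $r$ from $y\in S_j$, and so it is not in $S_i$. Thus $E_t'\subset\Psi(E_t)$ up to a null set, and $|E_t'|\le(\det(\id+rA)+o(1))m_t$.

With $w=v_i^t-u_i\ge0$ we have $|\nabla v_i^t|^2-|\nabla u_i|^2=2\nabla\phi_t\cdot\nabla w-|\nabla w|^2$ a.e. Hence
\[
Q_i(v_i^t)-Q_i(u_i)\le-2\int w\Delta\phi_t-\int_{E_t}|\nabla\phi_t|^2\le-(\alpha'^2+o(1))m_t.
\]
With $w=u_j-v_j^t\ge0$ we have $|\nabla v_j^t|^2-|\nabla u_j|^2\le-2\nabla\psi_t\cdot\nabla w+|\nabla\psi_t|^2\chi_{E_t'}$ a.e. Hence
\[
Q_j(v_j^t)-Q_j(u_j)\le2\int w(\Delta\psi_t+\Lambda u_j)+\int_{E_t'}|\nabla\psi_t|^2\le(\beta'^2\det(\id+rA)+o(1))m_t.
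\]
We conclude by (M3), letting $\alpha'\to\alpha$ and $\beta'\to\beta$.
\end{proof}

\section{Improvement of flatness above the interaction range}\label{sec:large}

Set $\hat u_i=\sum_{j\ne i}u_j$. Given $a,\delta>0$ and an affine function $\ell$ with $|\nabla\ell|=1$, we say that $\bu$ is \emph{$\delta$-close to $(a,\ell)$} in a ball if, in that ball,
\begin{equation}\label{eq:close}
\begin{aligned}
a(\ell-\tfrac r2-\delta)^+&\le u_1\le\hat u_2\le a(\ell-\tfrac r2+\delta)^+,\\
a(-\ell-\tfrac r2-\delta)^+&\le u_2\le\hat u_1\le a(-\ell-\tfrac r2+\delta)^+ .
\end{aligned}
\end{equation}
The gap is built into this definition, so $\delta$ may be much smaller than $r$. If $\delta<r/2$, then $u_j\le\min(\hat u_1,\hat u_2)=0$ for $j\ge3$.

The next proof follows the linearization scheme of De Silva \cite{DS}, with the half-relaxed limits of Barles and Perthame \cite{BP} in place of a Harnack inequality.

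\begin{lemma}\label{lem:improve}
There exist $\theta,\eps_1\in(0,1/4)$ and $C$, depending only on $N$ and $k$, such that the following holds. Let $r,\eps\le\eps_1$, $\bu\in\M_r(B_1,\eps^2)$ and $0\in\pa S_1$. If $\bu$ is $\eps$-close to $(1,\ell)$ in $B_1$, then it is $\theta^{3/2}\eps$-close in $B_\theta$ to some $(a',\ell')$ with $|a'-1|+|\nabla\ell'-\nabla\ell|\le C\eps$.
\end{lemma}

\begin{proof}
Consider any sequence as in the statement with $r,\eps\to0$ and $\nabla\ell=e_N$; we omit the index. It suffices to prove the conclusion along a subsequence, with $\theta$ and $C$ depending only on $N$. Since $0\in\pa S_1$, we have $|\ell(0)-r/2|\le\eps$, so $\ell\to x_N$. On $G=B_1\cap\bigcup_j\overline{S_j}$ define
\[
\eps w=\begin{cases}u_1-\ell+\frac r2&\text{on }\overline{S_1},\\-u_j-\ell-\frac r2&\text{on }\overline{S_j},\ j\ne1,\end{cases}
\qquad
\eps\tilde w=\begin{cases}u_j-\ell+\frac r2&\text{on }\overline{S_j},\ j\ne2,\\-u_2-\ell-\frac r2&\text{on }\overline{S_2}.\end{cases}
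\]
By \eqref{eq:close}, $-1\le w\le\tilde w\le1$. On compact subsets of $B_1\setminus\{x_N=0\}$ we eventually have $w=\tilde w$ and $|\Delta w|\le C\eps$, so a subsequence converges there to a harmonic function. For $z\in B_1$, let $\underline w(z)$ be the least lower limit of $w$, and $\overline w(z)$ the greatest upper limit of $\tilde w$, along points of $G$ tending to $z$. Then $\underline w\le\overline w$, with equality off $\{x_N=0\}$.

\smallskip
\noindent\textbf{Step 1:} $\underline w$ is superharmonic. Otherwise there is a quadratic polynomial $P$, with $\Delta P>0$, such that $\underline w-P$ has a strict local minimum equal to $0$ at a point $z\in\{x_N=0\}$. For a constant $c$ to be chosen, set
\[
\phi=\ell-\tfrac r2+\eps(P+c),\qquad\psi(y)=-\max_{\overline{B_r(y)}}\phi,\qquad\sigma=\eps\sqrt r .
\]
The maximum is attained at the unique $x$ such that $y=x-r\nabla\phi(x)/|\nabla\phi(x)|$, and $x$ depends smoothly on $y$. The function $\phi(\cdot+x-y)$ touches $-\psi$ from below at $y$. Therefore
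\[
\nabla\psi(y)=-\nabla\phi(x),\qquad\Delta\psi\le-\eps\Delta P,\qquad\psi=-\phi-r+O(r\eps).
\]
Let $f=(1+\sigma)^{-1}u_1-\phi$ on $\overline{S_1}$ and $f=\psi-u_j$ on $\overline{S_j}$, $j\ne1$. Then $f=\eps(w-P-c+o(1))$ uniformly, and changing $c$ only adds a constant to $f$. We can thus choose $c=o(1)$ so that $f\ge0$ on $G$ in a fixed neighborhood of $z$, with equality at a point $x_*\to z$.

In particular, near $z$ we have $\phi\le0$ on $\pa S_1$. From a point close to $z$ with $\phi>0$, move upwards by a small fixed length. The function $\phi$ stays positive, so we do not cross $\pa S_1$, and we end in $S_1$ by \eqref{eq:close}. Hence, in a smaller fixed neighborhood of $z$,
\[
\{\phi>0\}\subset S_1,\qquad u_1\ge(1+\sigma)\phi^+,\qquad\hat u_1\le\psi^+.
\]
Since $\Delta f<0$ in every $S_j$, the point $x_*$ lies on the free boundary. If $x_*\in\pa S_1$, put $x_0=x_*$. Otherwise $\psi(x_*)=0$, and we let $x_0$ be the corresponding maximum point of $\phi$. It belongs to $\overline{S_1}$ and is at distance $r$ from $x_*$. In both cases $x_0\in\pa S_1$ and $\phi(x_0)=0$. Lemma \ref{lem:touch} applies with $D=\{\phi>0\}$ near $x_0$, $\beta=|\nabla\phi(x_0)|$ and $\alpha=(1+\sigma)\beta$. As $A=O(\eps)$, it gives $(1+\sigma)^2\le1+O(r\eps)$, a contradiction.

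\smallskip
\noindent\textbf{Step 2:} Conclusion. By symmetry $\overline w$ is subharmonic. Since $\overline w=\underline w$ a.e., the mean value inequalities give $\overline w\le\underline w$. So the two limits coincide with a harmonic function bounded by $1$, and the convergence is locally uniform on $G$. Let $L$ be its first order Taylor polynomial at $0$. Eventually $|w-L|+|\tilde w-L|\le C\theta^2$ in $G\cap B_{2\theta}$.

Write $\ell+\eps L=a'\ell'$ with $a'>0$ and $|\nabla\ell'|=1$, and note that $|a'-1|r=o(\eps)$. If $\theta$ is small and $\delta=\theta^{3/2}\eps$, we obtain in $B_{2\theta}$
\[
u_1\ge a'(\ell'-\tfrac r2-\delta)\ \text{ on }\overline{S_1},\qquad u_j\le a'(-\ell'-\tfrac r2+\delta)\ \text{ on }\overline{S_j},\ j\ne1,
\]
and the symmetric inequalities. Moving vertically as in Step 1, we see that the lower bounds extend to all of $B_\theta$.
\end{proof}

\section{Regularity below the interaction range}\label{sec:small}

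In this section $r=1$ and $n=N-1$. In the proof, $x$ and $y$ denote points of $\R^n$.

\begin{proposition}\label{prop:small}
There exist $\eps_2,\gamma\in(0,1)$ and $C$, depending only on $N$, such that the following holds. Let $\eps\le\eps_2$, and let $\bu\in\M_1(B_{10},\eps)$ be $\eps$-close to $(1,x_N)$ in $B_{10}$. Then, in $B_3$,
\[
S_1=\{x_N>\tfrac12+h_1\},\qquad S_2=\{x_N<-\tfrac12-h_2\},\qquad\text{with }\|h_i\|_{C^{2,\gamma}(B_3')}\le C\eps^\gamma .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1:} Semiconvex graphs. Only $u_1$ and $u_2$ are nonzero. If $X\in\pa S_1$ and $Y\in\pa S_2$ are partners, then $|X-Y-e_N|\le2\sqrt\eps$. So the exterior ball $B_1(Y)$ contains a vertical segment of length $1$ just below $X$, and similarly for $Y$. It follows that $S_1$ and $S_2$ have the stated form in $B_8$, with $|h_i|\le\eps$.

We call $x$ and $y$ partners if the corresponding points of $\pa S_1$ and $\pa S_2$ are. For $|x-y|<1$ the distance constraint reads
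\[
h_1(x)+h_2(y)\ge\sqrt{1-|x-y|^2}-1,
\]
with equality for partners. Since every point has a partner, $h_i$ is Lipschitz and $D^2h_i\ge-2\,\id$.

Fix a pair of partners with one of them over $B_4'$, and move them to $\pm e_N/2$ by a rigid motion whose rotation is $O(\sqrt\eps)$-close to the identity. Now $\bu$ is $\rho_0^3$-close to $(1,x_N)$ in $B_5$, where $\rho_0^3=C\sqrt\eps$. The preceding remarks apply in the new coordinates, where $h_i(0)=0$. Set
\[
G_i=h_i+\tfrac12|x|^2,\qquad U_1(x,t)=u_1(x,\tfrac12+t),\qquad U_2(x,t)=u_2(x,-\tfrac12-t).
\]
Then $\{U_i>0\}=\{t>h_i(x)\}$, and $|\nabla U_i|\le C$ in $B_1$ by \eqref{eq:barrier}. Moreover
\begin{equation}\label{eq:dual}
G_1(x)+G_2(y)-x\cdot y\ge-|x-y|^4,\qquad G_1(x)+G_2(y)-x\cdot y\le0\ \text{ for partners}.
\end{equation}

\noindent\textbf{Step 2:} The induction. Let $\kappa=1/(4N)$. We claim that, if first $\theta$ and then $\eps_2$ are chosen small, for every $\rho=\theta^m\rho_0$ there are $a_1,a_2>0$ and a quadratic polynomial $P$, with Legendre transform $P^*$, such that:
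\begin{itemize}
\item[(i)] $|G_1-P|\le\rho^{2+\kappa}$ and $|G_2-P^*|\le\rho^{2+\kappa}$ in $B_\rho'$;
\item[(ii)] on either side, all partners of points of $B'_{\rho/4}$ lie in $B_\rho'$;
\item[(iii)] $|U_i-a_it^+|\le\rho^{3/2}$ in $B_\rho$.
\end{itemize}
For $m=0$ we take $P=|x|^2/2$ and $a_i=1$. In passing from $\rho$ to $\theta\rho$, the matrix $M=D^2P$ and the $a_i$ will change by at most $C\rho^\kappa$. They therefore stay as close as we wish to $\id$ and $1$. The constants $C$ in Steps 2--4 depend only on $N$.

Assume (i)--(iii) at the scale $\rho$. We have the identity
\begin{equation}\label{eq:fenchel}
P(x)+P^*(y)-x\cdot y=\tfrac12M^{-1}(y-\nabla P(x))\cdot(y-\nabla P(x)).
\end{equation}
By (i) and \eqref{eq:dual}, partners in $B'_\rho$ satisfy $|y-\nabla P(x)|\le C\rho^{1+\kappa/2}$. In particular $|\nabla P(0)|\le C\rho^{1+\kappa/2}$. This gives (ii) at the scale $\theta\rho$. It also shows that partners of points of $B'_{\rho/8}$ lie in $B'_{\rho/4}$, and that $|h_i|\le\rho^2$ in $B_\rho'$. By (ii), $|\nabla h_i|\le C\rho$ a.e.\ in $B'_{\rho/4}$.

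Next, $U_i\le C\rho^2$ in $B_\rho\cap\{t\le\rho^2\}$. Hence, in $B_\rho\cap\{t>\rho^2\}$, the function $U_i-a_it$ differs by $O(\rho^2)$ from a harmonic function of size $O(\rho^{3/2})$ vanishing on $\{t=\rho^2\}$. By odd reflection there is $a_i'$, with $|a_i'-a_i|\le C\rho^{1/2}$, such that $|U_i-a_i't^+|\le C\theta^2\rho^{3/2}+C\rho^2$ in $B_{\theta\rho}$. This gives (iii) at the scale $\theta\rho$. It remains to prove (i).

\smallskip
\noindent\textbf{Step 3:} Two linear inequalities. Since $U_i$ is Lipschitz, the nonnegative measure $\Delta U_i+\lambda_iU_i$ has a bounded density $p_i(x)$ with respect to surface measure on the graph of $h_i$. At almost every point of the graph, each blow-up of $U_i$ is Lipschitz, vanishes in a half-space and is harmonic in the opposite one. It is thus linear there, with slope $p_i(x)$. So $U_i$ has a first order expansion with this slope.

Let $Z$ be any point of the graph over $B'_{\rho/4}$, and let $B$ be the unit ball centered at one of its partners. Then $\dist(\cdot,B)=t^++O(\rho^2)$ in $B_\rho$. By (iii), and by \eqref{eq:barrier} applied in $B_{\rho/2}(Z)$ to $(U_i-a_i\dist(\cdot,B))^+$,
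\begin{equation}\label{eq:upper}
U_i\le(a_i+C\rho^{1/2})\dist(\cdot,B)+o(|\cdot-Z|).
\end{equation}
In particular $p_i\le a_i+C\rho^{1/2}$ a.e.\ in $B'_{\rho/4}$. Let $\zeta$ be a cut-off function between $B'_{\rho/8}$ and $B'_{\rho/4}$. Testing $\Delta U_i+\lambda_iU_i$ with $\zeta$ times a cut-off in $t$, and using (iii), we find $\int\zeta p_i=a_i\int\zeta+O(\rho^{n+1/2})$. Together with the upper bound, this yields
\begin{equation}\label{eq:L1}
\fint_{B'_{\rho/8}}|p_i-a_i|^N\le C\fint_{B'_{\rho/8}}|p_i-a_i|\le C\rho^{1/2}.
\end{equation}

Let $\Xi(\xi)$ be the differential of $\xi\mapsto\xi/\sqrt{1+|\xi|^2}$. It is symmetric, $0<\Xi\le\id$, and $\Xi=\id+O(|\xi|^2)$. By Alexandrov's theorem, $h_1$ is twice differentiable at almost every $x\in B'_{\rho/8}$. There we apply Lemma \ref{lem:touch} to the epigraphs of paraboloids touching $h_1$ from above, with $\alpha=p_1(x)$ and, by \eqref{eq:upper}, $\beta=a_2+C\rho^{1/2}$. In the limit $A$ is represented by $\Xi(\nabla h_1)D^2h_1$. So the symmetric matrix
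\[
R=\Xi(\nabla h_1)^{-1}+D^2h_1=D^2G_1+O(\rho^2)
\]
is nonnegative, and $\det R\ge p_1^2/(a_2+C\rho^{1/2})^2$. Set $b=\log\big(a_1^2/(a_2^2\det M)\big)$. The arithmetic--geometric mean inequality and $ne^{b/n}\ge n+b$ give
\[
\tr(M^{-1}D^2G_1)\ge n\Big(\frac{\det R}{\det M}\Big)^{1/n}-C\rho^2\ge n+b-C|p_1-a_1|-C\rho^{1/2}.
\]
In the same way, $\tr(MD^2G_2)\ge n-b-C|p_2-a_2|-C\rho^{1/2}$. By semiconvexity, both inequalities also hold in the sense of distributions. Put
\[
v_1=G_1-P,\qquad v_2=(G_2-P^*)\circ\nabla P,\qquad V_i=\rho^{-2-\kappa}v_i(\rho\,\cdot),\qquad L=\tr(M^{-1}D^2\,\cdot\,).
\]
With $b'=\rho^{-\kappa}b$, and using \eqref{eq:L1}, we have in $B'_{1/10}$
\begin{equation}\label{eq:two}
|V_i|\le1,\qquad LV_1\ge b'-f,\qquad LV_2\ge-b'-f,\qquad\|f\|_{L^N}\le C\rho^\kappa .
\end{equation}

\noindent\textbf{Step 4:} Harmonic approximation. Testing \eqref{eq:two} with a fixed bump function gives $|b'|\le C$. Caccioppoli's inequality for $V_i+1$ then gives $\|\nabla V_i\|_{L^2(B'_{1/12})}\le C$.

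By \eqref{eq:dual} and \eqref{eq:fenchel} with $y=\nabla P(x)$, we have $v_1+v_2\ge-C\rho^4$. For an upper bound, let $v_1$ and $v_2$ be differentiable at $x\in B'_{\rho/10}$. The partner of $x$ is
\[
y=x+\frac{\nabla h_1(x)}{\sqrt{1+|\nabla h_1(x)|^2}}=\nabla G_1(x)+O(\rho^3).
\]
Thus $y=\nabla P(\tilde x)$ with $|\tilde x-x|\le C|\nabla v_1(x)|+C\rho^3$. By \eqref{eq:dual} and \eqref{eq:fenchel}, $v_1(x)+v_2(\tilde x)\le0$. By semiconvexity, $v_2(\tilde x)\ge v_2(x)-|\nabla v_2(x)||\tilde x-x|-C|\tilde x-x|^2$. After rescaling,
\[
-C\rho^\kappa\le V_1+V_2\le C\rho^\kappa\big(1+|\nabla V_1|^2+|\nabla V_2|^2\big)\qquad\text{a.e.}
\]
So $\|V_1+V_2\|_{L^1(B'_{1/12})}\le C\rho^\kappa$. Since $L(V_1+V_2)\ge-2f$, the local maximum principle gives $|V_1+V_2|\le C\rho^\kappa$ in $B'_{1/16}$.

Let $H$ solve $LH=b'$ in $B'_{1/16}$, with $H=V_1$ on the boundary. By \eqref{eq:two} and the maximum principle, $V_1\le H+C\rho^\kappa$ and $V_2\le-H+C\rho^\kappa$. Therefore
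\[
|V_1-H|+|V_2+H|\le C\rho^\kappa\qquad\text{in }B'_{1/16}.
\]
Let $Q$ be the second order Taylor polynomial of $H$ at $0$. It has bounded coefficients, and $|H-Q|\le C\theta^3$ in $B'_{2\theta}$. Set $q=\rho^{2+\kappa}Q(\cdot/\rho)$ and $\tilde P=P+q$. Then
\[
\tilde P^*\circ\nabla P=P^*\circ\nabla P-q+O(|\nabla q|^2),
\]
and $|\nabla q|^2\le C\rho^{2+2\kappa}$ in $B'_\rho$. Since $B'_{\theta\rho}\subset\nabla P(B'_{2\theta\rho})$, we find in $B'_{\theta\rho}$
\[
|G_1-\tilde P|+|G_2-\tilde P^*|\le C(\theta^3+\rho^\kappa)\rho^{2+\kappa}\le(\theta\rho)^{2+\kappa}.
\]
This closes the induction.

\smallskip
\noindent\textbf{Step 5:} Conclusion. By (i), and since $|h_i|\le\rho_0^3$, there are quadratic polynomials $q_i$ with bounded coefficients such that $|h_i-q_i|\le C|x|^{2+\kappa}$ in $B_1'$. The pair of partners was arbitrary. Returning to the original coordinates, we deduce that $\|h_i\|_{C^{2,\kappa}(B_3')}\le C$. Interpolation with $|h_i|\le\eps$ gives the statement, with $\gamma=\kappa/4$.
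\end{proof}

\section{Proof of Theorem \ref{thm:flat}}\label{sec:higher}

\noindent\textbf{Step 1:} Joining the two regimes. By \eqref{eq:flat} and the disjointness of the $S_i$, $\bu$ is $3\eps_0$-close to $(1,x_N)$ in $B_1$. Let $z\in\pa S_1\cap B_{7/8}$. We iterate Lemma \ref{lem:improve}, starting from $B_{1/8}(z)$, as long as the radius is at least $r/\eps_1$. For every $\rho\in[r,1/8]$ we find that $\bu$ is $C\eps_0\rho^{3/2}$-close in $B_\rho(z)$ to a pair $(a,\ell)$ whose direction $e_{z,\rho}=\nabla\ell$ satisfies
\[
|e_{z,\rho}-e_N|\le C\eps_0,\qquad|e_{z,\rho}-e_{z,\rho'}|\le C\eps_0\rho^{1/2}\quad\text{for }r\le\rho'\le\rho.
\]
Comparing two such approximations in a common ball, we also get $|e_{z,\rho}-e_{z',\rho}|\le C\eps_0\rho^{1/2}$ when $|z-z'|\le\rho/2$.

Take $\rho=12r$, rescale by $r$, and apply Proposition \ref{prop:small} with $\eps=C\eps_0r^{1/2}$. In $B_{2r}(z)$ only $S_1$ and $S_2$ are present, their boundaries are graphs, and on $\pa S_1$
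\[
|\nu+e_{z,12r}|+r|A|+r^{1+\gamma}[A]_{C^\gamma}\le C(\eps_0r^{1/2})^\gamma .
\]
By the closeness at larger scales, the rest of the vertical line through $z$ in $B_1$ lies in $S_1$ above $z$ and in $S_2$ below $z$. Hence, over $B'_{5/6}$, the sets $S_1$ and $S_2$ are bounded by graphs $g_1$ and $g_2$, and the other components vanish.

Let $\sigma=\gamma/2$. Treating separately pairs of points at distance less than $r$ and at least $r$, the preceding estimates give
\begin{equation}\label{eq:start}
\|\nabla g_1\|_{C^\sigma(B'_{5/6})}+\|rD^2g_1\|_{C^\sigma(B'_{5/6})}\le C\eps_0^\gamma .
\end{equation}
The same holds for $g_2$, by symmetry. By boundary Schauder estimates, $\nabla u_1-e_N$ and $\nabla u_2+e_N$ are $O(\eps_0^\gamma)$ in $C^\sigma$ on $\overline{S_1}\cap B_{4/5}$ and $\overline{S_2}\cap B_{4/5}$ respectively.

\smallskip
\noindent\textbf{Step 2:} The free-boundary condition. The two graphs are parallel, and the matrices $\id+rA$ at two partners are inverse to each other. Applying Lemma \ref{lem:touch} from both sides, we obtain \eqref{eq:fbc}. For $x\in\R^{N-1}$, set
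\[
T(x)=x+r\frac{\nabla g_1(x)}{\sqrt{1+|\nabla g_1(x)|^2}},\qquad q_i(x)=|\pa_Nu_i|(x,g_i(x)).
\]
Then $\nabla g_2\circ T=\nabla g_1$, and \eqref{eq:fbc} becomes
\begin{equation}\label{eq:MA}
q_1^2=(q_2\circ T)^2\det DT,\qquad DT=\id+r\,\Xi(\nabla g_1)D^2g_1 .
\end{equation}
If $g_1\in C^{m,\sigma}$ with $m\ge2$, then $T\in C^{m-1,\sigma}$, $g_2\in C^{m,\sigma}$ and $q_i\in C^{m-1,\sigma}$. The elliptic equation \eqref{eq:MA} then gives $g_1\in C^{m+1,\sigma}$. Hence the $g_i$ are smooth, and the $u_i$ are smooth up to the boundary. The bounds obtained in this way depend on $r$.

\smallskip
\noindent\textbf{Step 3:} Uniform bounds. The vector $w_i=\nabla_{x'}u_i/\pa_Nu_i$ solves $\div((\pa_Nu_i)^2\nabla w_i)=0$ in $S_i$. On the graph of $g_i$ we have $w_i=-\nabla g_i$ and $\pa_Nw_i=\nabla\log q_i$. In the half-ball $B^+_{3/4}=B_{3/4}\cap\{t\ge0\}$ define
\[
W_1(x,t)=w_1(x,g_1(x)+t),\qquad W_2(x,t)=w_2(T(x),g_2(T(x))-t).
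\]
Both have the trace $W_0=-\nabla g_1$ on $\{t=0\}$. Taking the gradient of the logarithm of \eqref{eq:MA}, we obtain
\begin{equation}\label{eq:lin}
\begin{cases}
\div(\mathcal A_i\nabla W_i)=0&\text{for }t>0,\\
\pa_tW_1+E\,\pa_tW_2+\frac r2\,b:D^2W_0+c\cdot\nabla W_0=0&\text{for }t=0.
\end{cases}
\end{equation}
Here $E=DT^{\mathsf T}$, $b=DT^{-1}\Xi(\nabla g_1)$, and $c$ collects the terms in which $\Xi$ is differentiated. The quantities $E-\id$, $b-\id$ and $c$ are smooth functions of $(\nabla g_1,rD^2g_1)$ that vanish at the origin. Likewise, $\mathcal A_i$ is $(\pa_Nu_i)^2$ times a smooth function of $(\nabla g_1,rD^2g_1)$ equal to $\id$ at the origin. By Step 1, Lemma \ref{lem:schauder} applies to these coefficients if $\eps_0$ is small.

We show by induction on $m\geq 0$ that $\nabla g_1$ and $rD^2g_1$ are bounded in $C^{m,\sigma}_{\rm loc}(B'_{3/4})$, uniformly in $r$. For $m=0$ this is \eqref{eq:start}. If it holds for $m$, then $T$, $g_2$ and, by Schauder estimates, the $u_i$ are locally bounded in $C^{m+1,\sigma}$. So the $W_i$ and all the coefficients are locally bounded in $C^{m,\sigma}$, and $rW_0$ in $C^{m+1,\sigma}$.

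Differentiate \eqref{eq:lin} $m$ times in $x$. The terms in which a derivative falls on a coefficient contain at most $m$ derivatives of $W_i$, or at most $m+1$ derivatives of $rW_0$. They are therefore uniformly bounded data for Lemma \ref{lem:schauder}. That lemma bounds $W_0$ in $C^{m+1,\sigma}_{\rm loc}$ and $rW_0$ in $C^{m+2,\sigma}_{\rm loc}$, which is the claim for $m+1$. The bounds on $g_2$ and $u_i$ were obtained along the way. \qed

\section{Compactness and almost monotonicity of the frequency}\label{sec:freq}

\subsection{Compactness}
We need a local, scale invariant version of the uniform Lipschitz estimate of \cite{STZ}. As in that paper, we use the theorem of Caffarelli, Jerison and Kenig \cite{CJK}. It states that if $v_1,v_2\ge0$ are continuous in $B_1$, with $v_1v_2=0$ and $\Delta v_l\ge-1$, then for $\rho\le1/2$
\begin{equation}\label{eq:CJK}
\prod_{l=1}^2\int_{B_\rho}\frac{|\nabla v_l|^2}{|x|^{N-2}}\le C\rho^4\big(1+\|v_1\|_{L^2(B_1)}^2+\|v_2\|_{L^2(B_1)}^2\big)^2 .
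\end{equation}

\begin{lemma}\label{lem:lip}
There exist $r_1,C>0$, depending only on $N$ and $k$, such that for $r\le r_1$ and $\bu\in\M_r(B_1,1)$:
\begin{enumerate}
\item if $x\in S_i$, $d=\dist(x,\pa S_i)\ge r$ and $B_{4d}(x)\subset B_1$, then $u_i(x)\le C\sup_{B_{3d}(x)}\hat u_i$;
\item $\|\bu\|_{W^{1,\infty}(B_{1/2})}\le C\|\bu\|_{L^2(B_1)}$;
\item for every $C^1$ vector field $\xi$ vanishing outside $B_{1/8}$,
\[
\Big|\sum_i\int\Big[(|\nabla u_i|^2-\lambda_iu_i^2)\div\xi-2\nabla u_i\cdot D\xi\nabla u_i\Big]\Big|\le Cr\|D\xi\|_\infty\|\bu\|_{L^2(B_1)}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x_0\in\pa S_i\cap\pa B_d(x)$, with partner $y_0\in\pa S_j$. We use Lemma \ref{lem:touch} with $D=B_d(x)$, for which $\det(\id+rA)\le2^{N-1}$. The Harnack inequality and Hopf's barrier allow $\alpha=c\,u_i(x)/d$. Since $u_j=0$ in $B_{d+r}(x)$, estimate \eqref{eq:barrier} allows $\beta=Cd^{-1}\sup_{B_d(y_0)}u_j$. Thus $u_i(x)\le C\sup_{B_{2d}(x_0)}u_j$.

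(2) Let $\|\bu\|_{L^2(B_1)}=1$. By \eqref{eq:square}, $u_l\le C$ and $\Delta u_l\ge-C$ in $B_{15/16}$ for all $l$. Write $d=\dist(\cdot,\R^N\setminus S_i)$. Let $x\in B_{3/4}$ with $r\le d(x)\le1/100$, and let $x_0$ and $j$ be as above. All components vanish at $x_0$. For $N\ge3$, \eqref{eq:square} and Green's formula give
\[
\sup_{B_{2d}(x_0)}u_l^2\le C\fint_{B_{4d}(x_0)}u_l^2\le C\int_{B_{4d}(x_0)}\frac{|\nabla u_l|^2}{|y-x_0|^{N-2}}\,dy .
\]
Hence $\sup_{B_{2d}(x_0)}u_i\,\sup_{B_{2d}(x_0)}u_j\le Cd^2$ by \eqref{eq:CJK}. For $N=2$ the same inequality follows by adding a dummy variable. With the proof of (1), this gives $u_i\le C_1d$ in $B_{3/4}\cap\{d\ge r\}$, the case $d>1/100$ being trivial.

Let $v=(u_i-C_1r)^+$ in $\{d<r\}$ and $v=0$ elsewhere. It is continuous in $B_{3/4}$, and $\Delta v\ge-C$. If $v(x)>0$, then by (M2) $B_{3r}(x)$ contains a ball of radius $r$ on which $v=0$. Therefore
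\[
v(x)\le(1-3^{-N})\sup_{B_{3r}(x)}v+Cr^2\qquad\text{for }x\in B_{3/4-3r}.
\]
Iterating, $v\le Ce^{-c/r}+Cr^2\le Cr$ in $B_{2/3}$. So $u_i\le Cr$ in $B_{2/3}\cap\{d<r\}$, and \eqref{eq:barrier} with $\rho=r$ yields $u_i\le Cd$ in all of $B_{5/8}$. Interior gradient estimates give (2).

(3) Let also $\|D\xi\|_\infty=1$, and let $L$ be the Lipschitz bound from (2). Take a cut-off function $\zeta$ between $B_{1/4}$ and $B_{1/3}$, and set
\[
\tilde u_i^t=(u_i-2Lrt\zeta)^+,\qquad v_i^t=\tilde u_i^t\circ(\mathrm{id}+t\xi)^{-1}.
\]
If $x\in B_{1/8}$ and $\tilde u_i^t(x)>0$, then $B_{2rt}(x)\subset S_i$, so $x$ is at distance at least $r(1+2t)$ from the other phases. Since $(1-t)(1+2t)\ge1$ for small $t$, the vector $\bv^t$ satisfies the distance constraint. The truncation increases $Q_i$ by at most $Crt$. As $\tilde u_i^t\to u_i$ in $H^1(B_{1/2})$, the change of variables adds $t$ times the $i$-th integral in (3), up to $o(t)$. We conclude by (M3), applied with $\pm\xi$.
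\end{proof}

Let $\bv$ be a limit of solutions as $r\to0$. We denote by $\Sing(\bv)$ the set of zeros $z$ of $\bv$ for which there are no $a>0$, unit vector $e$ and indices $i\ne j$ such that
\begin{equation}\label{eq:exp}
|v_i-a((x-z)\cdot e)^+|+|v_j-a((x-z)\cdot e)^-|+\sum_{l\ne i,j}v_l=o(|x-z|).
\end{equation}

\begin{lemma}\label{lem:compact}
Let $U$ be a domain and let $\bu_m\in\M_{r_m}(U,\Lambda)$ be bounded in $L^2_{\rm loc}(U)$, with $r_m\to0$. A subsequence converges locally uniformly and in $H^1_{\rm loc}$ to some $\bv$. If $\bv\not\equiv0$, then $\{\bv=0\}$ has empty interior, and $\Sing(\bv)$ has Hausdorff dimension at most $N-2$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:lip}(2) gives a locally uniform limit $\bv$. Its components are locally Lipschitz, have disjoint positivity sets, and solve $-\Delta v_i=\lambda_iv_i$ where they are positive. The identity in \eqref{eq:square} holds for both $\bu_m$ and $\bv$, so the convergence is strong in $H^1_{\rm loc}$. By Lemma \ref{lem:lip}(3), the inner variations of $\bv$ vanish. In particular $\bv$ satisfies the Pohozaev identity on balls.

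These are the hypotheses of \cite[Theorem 1.1]{TT}. By that theorem, $\{\bv=0\}$ has dimension at most $N-1$. Outside a relatively closed set of dimension at most $N-2$, it is a $C^{1,\alpha}$ hypersurface on whose two sides $|\nabla\bv|$ has equal nonzero limits.

To get \eqref{eq:exp} at such a point $z$, we must exclude that a single component $v_i$ is positive on both sides. In that case $\hat v_i=0$ near $z$. The sets $\pa\{u_{m,i}>0\}$ contain points converging to $z$, since otherwise $v_i$ would solve its equation near $z$ and violate the strong maximum principle. Apply Lemma \ref{lem:lip}(1), rescaled, at a fixed point $x$ close to $z$ with $v_i(x)>0$. In the limit $v_i(x)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Comparison with a fixed competitor shows that, for small $r$, the solutions are bounded in $H^1(\Omega)$ and belong to $\M_r(\Omega,\Lambda)$ for a fixed $\Lambda$. For (B) we use here that $\lambda_i\ge\lambda(\Omega)$ and that $F$ is coercive in each variable. So Lemma \ref{lem:compact} applies. If \eqref{eq:exp} holds at $z$, then Theorem \ref{thm:flat} applies to $\bu_m$ in a fixed small ball around $z$, for all large $m$. The two graphs are bounded in every $C^l$ and are at distance $r_m$. By the strong maximum principle, $\bv\ne0$ on both sides of any of their limits, which therefore coincides with $\{\bv=0\}$.
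\end{proof}

\subsection{The frequency function}
From now on we fix the data of (A) or (B) and the compact set $K$, and constants may depend on them. No limit of solutions as $r\to0$ vanishes identically in $\Omega$, apart from one trivial case. For (B), this follows from the normalization and the compactness of $H^1_0(\Omega)\subset L^2(\Omega)$. For (A), a vanishing limit would be a competitor of zero energy for every $r$. Then $\Gamma$ would always be empty, and we disregard this case.

We use a smoothed version of Almgren's frequency, in the spirit of \cite{DMSV}. For $x\in K$, let $\varphi(y)=(1-|y-x|^2/\rho^2)^+$ and $Z_x=(y-x)\cdot\nabla$, and set
\[
H(x,\rho)=\int\varphi|\bu|^2,\qquad D(x,\rho)=\int\varphi\,\bu\cdot Z_x\bu,\qquad I=\frac DH .
\]

\begin{proposition}\label{prop:freq}
There exist $r_0,\rho_0,M_0,C_2,E_*>0$ such that, for $r\le r_0$, $x\in K$ and $M_0r\le\rho\le\rho_0$, we have $0<H(x,16\rho)\le C_2H(x,\rho)$, and the function
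\[
\Theta(x,\rho)=I(x,\rho)+\Lambda\rho^2-C_2\,\frac r\rho
\]
satisfies $|\Theta|\le E_*$ and
\begin{equation}\label{eq:mono}
\rho\,\pa_\rho\Theta\ge\frac2H\int\varphi\,|Z_x\bu-I\bu|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\rho_0$ with $300\rho_0<\dist(K,\pa\Omega)$ and $\Lambda(300\rho_0)^2\le1$. By scaling, $\rho H'=(N+2I)H$. By \eqref{eq:square},
\[
D=\frac{\rho^2}4\sum_i\int\varphi^2(|\nabla u_i|^2-\lambda_iu_i^2),
\]
so $I\ge-\Lambda\rho^2/4$. Apply Lemma \ref{lem:lip}(3) in $B_{8\rho}(x)$ to $\xi=\varphi^2(y-x)$. We have $\div\xi=N\varphi^2-\rho\,\pa_\rho\varphi^2$ and $\nabla u_i\cdot D\xi\nabla u_i=\varphi^2|\nabla u_i|^2-4\rho^{-2}\varphi(Z_xu_i)^2$. For $r\le r_1\rho$ this gives
\[
\rho D'\ge ND+2\int\varphi|Z_x\bu|^2-\Lambda\rho^2H-C\,\frac r\rho\,H(x,16\rho).
\]
Hence, where $H>0$,
\begin{equation}\label{eq:I}
\rho I'\ge\frac2H\int\varphi|Z_x\bu-I\bu|^2-\Lambda\rho^2-C\,\frac r\rho\,\frac{H(x,16\rho)}{H(x,\rho)}.
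\end{equation}
By Lemma \ref{lem:compact}, if $r_0$ is small then $H(x,\rho_0)\ge c>0$ on $K$. So $I\le E_0$ on $[\rho_0,16\rho_0]$, for a constant $E_0$. As long as $I\le E_0+2$ on $(\rho,16\rho_0]$, the formula for $H'$ keeps $H$ positive and bounds the last quotient in \eqref{eq:I} by $C(E_0)$. Integrating \eqref{eq:I}, we then find
\[
I(x,\rho)\le E_0+\Lambda\rho_0^2+C(E_0)\,r/\rho\le E_0+1,
\]
provided that $\rho\ge M_0r$ with $M_0$ large. By continuity these bounds hold on all of $[M_0r,\rho_0]$, and \eqref{eq:mono} follows from \eqref{eq:I}.
\end{proof}

\section{The size of the singular set}\label{sec:sing}

We adapt the method of Naber and Valtorta \cite{NV}, which was applied to frequency functions in \cite{DMSV,Al}. We use their discrete Reifenberg theorem \cite[Theorem 3.4]{NV}, in the form given in \cite[Theorem 1.1]{Mi}. For $N\ge3$ and a measure $\mu$, let
\[
\beta_\mu^2(y,\tau)=\inf_V\tau^{-N}\int_{B_\tau(y)}\dist(\cdot,V)^2\,d\mu,
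\]
the infimum being over affine $(N-2)$-planes. Let $\mu=\sum_jt_j^{N-2}\delta_{x_j}$, where the balls $B_{t_j}(x_j)\subset B_2$ are disjoint. The theorem states that $\mu(B_1)\le C_0(N)$ whenever
\begin{equation}\label{eq:reif}
\int_{B_\sigma(x)}\int_0^\sigma\beta_\mu^2(y,\tau)\,\frac{d\tau}\tau\,d\mu(y)\le\sigma^{N-2}\qquad\text{for all }B_\sigma(x)\subset B_2 .
\end{equation}

Throughout, $r\le r_0$, $s\ge r$ and $\Sigma=\Sigma_s\cap K$. The first two lemmas rest on the following observation. Take solutions $\bu_m$, numbers $s_m\ge r_m$, points $x_m\in\Sigma_{s_m}\cap K$, and radii $\rho_m\to0$ with $s_m/\rho_m\to0$. Normalize $\bu_m(x_m+\rho_m\,\cdot)$ in $L^2(B_1)$. By the doubling bound of Proposition \ref{prop:freq} and by Lemma \ref{lem:compact}, a subsequence converges in $\R^N$ to some $\bv\not\equiv0$, which we call a \emph{blow-up}. Then
\begin{equation}\label{eq:sing}
0\in\Sing(\bv).
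\end{equation}
Indeed $\bv(0)=0$, and \eqref{eq:exp} at $0$ would make $x_m$ a $\tau\rho_m$-regular point, for some fixed $\tau>0$ and all large $m$. Since $\tau\rho_m\ge s_m$ eventually, this is impossible.

Set $W(y,\rho)=\Theta(y,8\rho)-\Theta(y,4\rho)$.

\begin{lemma}\label{lem:plane}
There exist $M$ and $C$ such that, if $x\in\Sigma$ and $Ms\le\rho\le1/M$, some affine $(N-2)$-plane $V$ satisfies
\[
\dist(y,V)^2\le C\rho^2W(y,\rho)\qquad\text{for all }y\in K\cap B_\rho(x).
\]
\end{lemma}

\begin{proof}
We work in $L^2(B_\rho(x),\R^k)$, and let $\Pi$ be the projection onto the orthogonal complement of $\bu$. For $\tau\in[4\rho,8\rho]$, the weight $\varphi$ with center $y$ and radius $\tau$ is at least $3/4$ on $B_\rho(x)$, and $H(y,\tau)\le C\|\bu\|^2$ by doubling. Hence \eqref{eq:mono} gives
\[
p(y):=\|\Pi Z_y\bu\|^2/\|\bu\|^2\le CW(y,\rho).
\]
Now $p$ is a nonnegative quadratic polynomial on $\R^N$. Its quadratic part is $\rho^{-2}q$, where $q(e)=\rho^2\|\Pi\pa_e\bu\|^2/\|\bu\|^2$. If $y_*$ is a minimum point of $p$, then $p(y)\ge\rho^{-2}q(y-y_*)$. It therefore suffices to bound the two largest eigenvalues of $q$ from below, for large $M$.

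If this fails, some blow-up satisfies $\pa_e\bv=c_e\bv$ in $B_1$, with constants $c_e$, for all $e$ in a hyperplane. Small translations along this hyperplane multiply $\bv$ by positive constants, so they preserve $\Sing(\bv)$. By \eqref{eq:sing}, $\Sing(\bv)$ has dimension at least $N-1$, against Lemma \ref{lem:compact}.
\end{proof}

We say that a set is \emph{$t$-thin} if it lies within distance $t$ of an affine $(N-3)$-plane. For $N=2$ this means that it is empty.

\begin{lemma}\label{lem:spine}
Given $\vartheta\in(0,1/32)$ and $\eta>0$, there exist $\delta>0$ and $M$ such that the following holds for $x\in\Sigma$, $Ms\le\rho\le1/M$ and $E\in\R$. If the set
\[
\{y\in K\cap B_\rho(x):\ E-\delta<\Theta(y,16\vartheta\rho)\le\Theta(y,16\rho)\le E\}
\]
is not $\vartheta\rho$-thin, then $\Theta(x,\vartheta^2\rho)\ge E-\eta$.
\end{lemma}

\begin{proof}
Take counterexamples with $\delta\to0$ and $M\to\infty$. The levels $E$ are bounded, and we may assume that they converge; we still call the limit $E$. In each set choose $N-1$ points, each at distance at least $\vartheta\rho$ from the affine span of the previous ones. After the blow-up they converge to points of $\overline{B_1}$ which span an $(N-2)$-plane $V$. By \eqref{eq:mono} and the strong convergence, $Z_y\bv=E\bv$ in $B_{15}$ for each of these points $y$. This identity is affine in $y$, so it holds for all $y\in V$.

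Hence $\Sing(\bv)$ is locally invariant under dilations centered on $V$ and translations along $V$. If $0\notin V$, then by \eqref{eq:sing} it has dimension at least $N-1$, which is impossible. So $Z_0\bv=E\bv$, and the frequency of $\bv$ at $0$ and radius $\vartheta^2$ equals $E$. This frequency is the limit of $\Theta(x,\vartheta^2\rho)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pack}
There exist $\eta>0$ and $M$ such that the following holds. Let $B_{t_j}(x_j)$ be finitely many disjoint balls, whose centers lie in $\Sigma$ and in a ball of radius $R\le1/M$. If $Ms\le t_j\le R$ and $\Theta(x_j,16R)-\Theta(x_j,t_j)\le\eta$ for all $j$, then $\sum_jt_j^{N-2}\le C_0(N)R^{N-2}$.
\end{lemma}

\begin{proof}
For $N=2$ there is at most one ball. Indeed, by Lemma \ref{lem:plane}, two centers at distance $\tau$ would both lie within $C\sqrt\eta\,\tau$ of a single point.

Let $N\ge3$ and $\mu_t=\sum_{t_j\le t}t_j^{N-2}\delta_{x_j}$. We prove that $\mu_t(B_t(x))\le C_0t^{N-2}$ for all $x$ and all $t\le R$. This is trivial for small $t$, so we assume it for all radii up to $t/2$. A covering argument and the disjointness give $\mu_\tau(B_{2\tau}(z))\le C\tau^{N-2}$ for all $z$ and all $\tau\le2t$.

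Let $\mu$ be the restriction of $\mu_t$ to $B_t(x)$, and let $y$ be a center. Then $\beta_\mu(y,\tau)=0$ unless $B_\tau(y)$ contains another center, and in that case all centers in $B_\tau(y)$ have $t_j\le\tau$. For $\sigma\le2t$, Lemma \ref{lem:plane} and Fubini's theorem give
\begin{align*}
\int_{B_\sigma(x')}\int_0^\sigma\beta_\mu^2\,\frac{d\tau}\tau\,d\mu
&\le C\int_0^\sigma\tau^{2-N}\int_{B_\sigma(x')}\int_{B_\tau(y)}W(z,\tau)\,d\mu_\tau(z)\,d\mu_\tau(y)\,\frac{d\tau}\tau\\
&\le C\int_0^\sigma\int_{B_{2\sigma}(x')}W(z,\tau)\,d\mu_\tau(z)\,\frac{d\tau}\tau\le C\eta\,\sigma^{N-2}.
\end{align*}
In the last step we used that $\int_{t_j}^\sigma W(x_j,\tau)\,d\tau/\tau\le\eta$, by the monotonicity of $\Theta$. For small $\eta$ the rescaled condition \eqref{eq:reif} holds, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta$ be given by Lemma \ref{lem:pack}, and let $\vartheta=\vartheta(N)\in(0,1/32)$ be fixed below. Take $\delta$ from Lemma \ref{lem:spine}, and $M$ large enough for both lemmas. Put $s_*=5Ms$. We may assume $s_*\le1/M$, since otherwise the covering is trivial. Call \emph{scales} the numbers $\vartheta^{-m}s_*\le1/M$, $m=0,1,\dots$

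Let $P(E)$ be the supremum of $(s_*/R)^{N-2}\#X$, over all scales $R$ and all $s_*$-separated sets $X\subset\Sigma$ of diameter less than $R$ on which $\Theta(\cdot,16R)\le E$. It is finite, and it vanishes for $E<-E_*$. We claim that
\begin{equation}\label{eq:rec}
P(E)\le C(N)\big(1+\vartheta P(E)+\vartheta^{-2}P(E-\delta)\big).
\end{equation}

Let $R$ and $X$ be as in the definition of $P(E)$. For $x\in X$ and a scale $t\le R$, set
\[
X_{x,t}=\{y\in X\cap B_t(x):\ \Theta(y,16\vartheta t)>E-\delta\}.
\]
Let $t_x$ be the largest scale $t\le R$ such that either $t=s_*$ or $X_{x,t}$ is $\vartheta t$-thin. We first show that $X$ is covered by some of the balls $B_{t_x}(x)$, with $\sum t_x^{N-2}\le C(N)R^{N-2}$. If $t_x=R$ for some $x$, one ball suffices. Otherwise Lemma \ref{lem:spine}, with $\rho=t_x/\vartheta$, gives $\Theta(x,\vartheta t_x)\ge E-\eta$ for every $x\in X$. We select disjoint balls $B_{t_x/5}(x)$ by Vitali's lemma, and apply Lemma \ref{lem:pack} to them.

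Consider one ball $B_t(x)$ of the covering. If $t=s_*$, it contains at most $C(N)$ points of $X$. If $t>s_*$, the thin set $X_{x,t}$ splits into at most $C(N)\vartheta^{3-N}$ sets of diameter less than $\vartheta t$, on which $\Theta(\cdot,16\vartheta t)\le E$. The rest of $X\cap B_t(x)$ splits into at most $C(N)\vartheta^{-N}$ such sets, on which $\Theta(\cdot,16\vartheta t)\le E-\delta$. In all cases
\[
\#(X\cap B_t(x))\le C(N)(t/s_*)^{N-2}\big(1+\vartheta P(E)+\vartheta^{-2}P(E-\delta)\big).
\]
Summing over the covering proves \eqref{eq:rec}.

Fix $\vartheta$ so that $C(N)\vartheta\le1/2$ in \eqref{eq:rec}. After at most $2E_*/\delta+1$ iterations we get $P(E_*)\le C$. Taking for $R$ the largest scale, which is at least $\vartheta/M$, we see that every $s_*$-separated subset of $\Sigma$ has at most $Cs^{2-N}$ points. This proves the covering estimate.

For the measure estimate, note that $\mathcal H^{N-1}(\Gamma\cap B_{t/2}(z))\le Ct^{N-1}$ at a $t$-regular point $z$. Hence $\mathcal H^{N-1}(K\cap\Sigma_{2t}\setminus\Sigma_t)\le Ct$ for $r\le t\le1$. Moreover, in a ball of radius $r/10$, the points of $\pa S_i$ having a partner in a direction $1/10$-close to a given one lie on a Lipschitz graph, by the exterior sphere condition. So $\mathcal H^{N-1}(K\cap\Sigma_r)\le Cr^{2-N}r^{N-1}$. We conclude by summing over dyadic $t\in[r,s]$.
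\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $x=(\varrho e^{i\theta},z)\in\R^2\times\R^{N-2}$, and take $\Omega=B_1$ and $K=\overline{B_{3/4}}$. Let $Y_1,Y_2,Y_3$ be the restrictions of $\varrho^{3/2}|\sin(3\theta/2)|$ to the three sectors where it is positive, extended by zero.

Among nonnegative maps with $v_iv_j=0$ for $i\neq j$ and the same trace as $\mathbf Y$, the minimizer of $J$ is unique \cite{CTV}. So it has the reflection symmetries of $\mathbf Y$. Its $i$-th component then vanishes on the two hyperplanes bounding the $i$-th sector, and minimality forces it to equal $Y_i$.

Take $f_i=(Y_i-\delta)^+$, whose supports in $B_2$ are at mutual distance at least $\bar r=c\delta$. The solutions satisfy $J(\bu)\le J(\mathbf Y)$. By the uniqueness above and Lemma \ref{lem:compact}, they converge locally uniformly to $\mathbf Y$ as $\delta\to0$, uniformly in $r\le\bar r$. Let
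\[
\mathcal S=\{(x+y)/2:\ x\in\pa S_1,\ y\in\pa S_2,\ |x-y|=r\}.
\]
This is a closed set. If $x$ is regular, then near $(x+y)/2$ it is the smooth hypersurface parametrized by $x+\frac r2\nu(x)$, because $x$ is the only point of $\overline{S_1}$ nearest to $(x+y)/2$.

Fix $\delta$ small. By Theorem \ref{thm:flat}, applied as in the proof of Theorem \ref{thm:conv}, $\mathcal S$ meets each circle $\{\varrho=1/2,\ z=z_0\}$ with $|z_0|\le1/2$ exactly once, and transversally. Suppose that the closed disc bounded by such a circle is at distance more than $r$ from $\Sing(\bu)$. Then $\mathcal S$ is a properly embedded hypersurface in a neighborhood of the disc, so its intersection number with the circle is even. This is a contradiction. Thus the $r$-neighborhood of $\Sing(\bu)\cap K$ projects onto a set containing $\{|z|\le1/2\}$, and the theorem follows.
\end{proof}

\appendix

\section{Schauder estimates for a transmission problem}\label{app}

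We prove the linear estimate used in Section \ref{sec:higher}. The argument is classical, but we need the constants to be independent of $r$.

\begin{lemma}\label{lem:schauder}
For $\sigma\in(0,1)$ there is $\delta=\delta(N,\sigma)>0$ such that the following holds for all $r\in(0,1]$ and $R'<R\le1$. Let $W_1,W_2:B_R^+\to\R^{N-1}$ be smooth, with common trace $W_0$, and satisfy
\[
\div(\mathcal A_i\nabla W_i)=\div\Phi_i,\qquad\pa_tW_1+E\,\pa_tW_2+\tfrac r2\,b:D^2W_0+c\cdot\nabla W_0=f\ \text{ on }\{t=0\}.
\]
If $\mathcal A_i-\id$, $E-\id$, $b-\id$ and $c$ have $C^\sigma$ norm at most $\delta$, then
\[
X(R'):=\sum_i\|W_i\|_{C^{1,\sigma}(B^+_{R'})}+r\|W_0\|_{C^{2,\sigma}(B'_{R'})}\le C(N,\sigma,R,R')\,\mathcal D,
\]
where $\mathcal D=\|f\|_{C^\sigma}+\sum_i(\|\Phi_i\|_{C^\sigma}+\|W_i\|_{L^\infty})$.
\end{lemma}

\begin{proof}
Suppose first that the $W_i$ have compact support and that $\delta=0$. We allow an additional bounded term on the right of the interior equations, and add its $L^\infty$ norm to $\mathcal D$. Let $\mathcal W$ be the Poisson extension of $W_0$. The functions $W_i-\mathcal W$ are bounded and have zero trace, so their $C^{1,\sigma}$ norms in the half-space are at most $C\mathcal D$ \cite[Section 8.11]{GT}. The boundary condition becomes
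\[
m_r(D)W_0=\tilde f,\qquad m_r(\xi)=2|\xi|+\tfrac r2|\xi|^2,\qquad\|\tilde f\|_{C^\sigma}\le C\mathcal D.
\]
The derivatives of order $l$ of the symbols $\xi_p/m_r$ and $r\xi_p\xi_q/m_r$ are bounded by $C_l|\xi|^{-l}$, uniformly in $r$. By the Littlewood--Paley characterization of $C^\sigma$, their high-frequency parts are uniformly bounded on $C^\sigma$. The low frequencies of $W_0$ are controlled by $\|W_0\|_{L^\infty}$. Hence $\|W_0\|_{C^{1,\sigma}}+r\|W_0\|_{C^{2,\sigma}}\le C\mathcal D$, and the bounds on the $W_i$ follow.

For small $\delta$ the same estimate holds, since the perturbation of the coefficients is absorbed on the left. In general, we apply it to $\zeta W_i$, where $\zeta$ is a cut-off function between radii $R_1<R_2<R$. This gives
\[
X(R_1)\le\frac C{(R_2-R_1)^3}\Big(\mathcal D+\sum_i\|W_i\|_{C^1(B^+_{R_2})}+r\|W_0\|_{C^{1,\sigma}(B'_{R_2})}\Big).
\]
By interpolation, and since $r\le1$, the right-hand side is at most $\frac12X(R_2)+C(R_2-R_1)^{-C}\mathcal D$. The usual iteration on the radii concludes the proof.
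\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} O. Alper, On the singular set of free interface in an optimal partition problem, \emph{Comm. Pure Appl. Math.} 73 (2020).

\bibitem{AC} H. W. Alt and L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981).

\bibitem{BP} G. Barles and B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 21 (1987).

\bibitem{CJK} L. A. Caffarelli, D. Jerison and C. E. Kenig, Some new monotonicity theorems with applications to free boundary problems, \emph{Ann. of Math.} 155 (2002).

\bibitem{CL} L. A. Caffarelli and F.-H. Lin, Singularly perturbed elliptic systems and multi-valued harmonic functions with free boundaries, \emph{J. Amer. Math. Soc.} 21 (2008).

\bibitem{CPQ} L. A. Caffarelli, S. Patrizi and V. Quitalo, On a long range segregation model, \emph{J. Eur. Math. Soc.} 19 (2017).

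\bibitem{CT} H. Chuah and M. Torres, The free boundary in a higher-dimensional long-range segregation model, arXiv:2605.07043.

\bibitem{CTV} M. Conti, S. Terracini and G. Verzini, A variational problem for the spatial segregation of reaction-diffusion systems, \emph{Indiana Univ. Math. J.} 54 (2005).

\bibitem{DMSV} C. De Lellis, A. Marchese, E. Spadaro and D. Valtorta, Rectifiability and upper Minkowski bounds for singularities of harmonic $Q$-valued maps, \emph{Comment. Math. Helv.} 93 (2018).

\bibitem{DF} G. De Philippis and A. Figalli, Partial regularity for optimal transport maps, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 121 (2015).

\bibitem{DS} D. De Silva, Free boundary regularity for a problem with right hand side, \emph{Interfaces Free Bound.} 13 (2011).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

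\bibitem{GO} M. Goldman and F. Otto, A variational proof of partial regularity for optimal transportation maps, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020).

\bibitem{Mi} M. Mi\'skiewicz, Discrete Reifenberg-type theorem, \emph{Ann. Acad. Sci. Fenn. Math.} 43 (2018); arXiv:1612.02461.

\bibitem{NV} A. Naber and D. Valtorta, Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps, \emph{Ann. of Math.} 185 (2017).

\bibitem{STTZ} N. Soave, H. Tavares, S. Terracini and A. Zilio, Variational problems with long-range interaction, \emph{Arch. Ration. Mech. Anal.} 228 (2018).

\bibitem{STZ} N. Soave, H. Tavares and A. Zilio, Free boundary problems with long-range interactions: uniform Lipschitz estimates in the radius, \emph{Math. Ann.} 386 (2023).

\bibitem{Ta} H. Tavares, Topics in elliptic problems: from semilinear equations to shape optimization, arXiv:2311.08997.

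\bibitem{TT} H. Tavares and S. Terracini, Regularity of the nodal set of segregated critical configurations under a weak reflection law, \emph{Calc. Var. Partial Differential Equations} 45 (2012).

\end{thebibliography}

\end{document}
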